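\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Non-contractible orbits on tori via Brouwer degree]%
{Non-contractible Hamiltonian periodic orbits on tori via Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\begin{abstract}
We give a short finite-dimensional proof of Orita's theorem that, on the
standard symplectic torus, a non-degenerate non-contractible orbit forces
infinitely many simple non-contractible periodic orbits. Two gradient flows
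and the Brouwer degree take the place of Floer--Novikov homology.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Let $H$ be a smooth Hamiltonian, one-periodic in time, on
$\T^{2n}=\R^{2n}/\Z^{2n}$ with its standard symplectic form. We identify free
homotopy classes of loops with elements of $\Z^{2n}$ and write
$\cP_k(H;\alpha)$ for the set of $k$-periodic orbits in the class $\alpha$.
For a prime $p$, let $p'$ be the next prime. The purpose of this note is to
give an elementary proof of the following theorem of R.~Orita.

\begin{theorem}[{\cite[Theorem 1.1]{Or1}}]\label{theorem:main}
Suppose that $\alpha\neq 0$ and that $\cP_1(H;\alpha)$ is finite and contains
a non-degenerate orbit. Then, for all but finitely many primes $p$, at least
one of the sets $\cP_p(H;p\alpha)$ and $\cP_{p'}(H;p\alpha)$ contains a simple
orbit.
\end{theorem}

The first result of this kind is due to B.~G\"urel \cite{Gu}, for atoroidal
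symplectic forms, and V.~Ginzburg and G\"urel \cite{GG} treated toroidally
monotone manifolds. Orita proved Theorem \ref{theorem:main} with filtered
Floer--Novikov homology and extended it in \cite{Or2}. Y.~Sugimoto \cite{Su}
reached all weakly monotone manifolds by means of $\Z/p$-equivariant Floer
cohomology; see also \cite{BSWX} for recent related work. In arbitrary
dimension, all the proofs of Theorem \ref{theorem:main} known to us rest on
Floer theory.

We keep the two estimates on which G\"urel's and Orita's arguments are built.
If there is no simple $p$-periodic orbit in the class $p\alpha$, then the
action values in period $p$ are separated by gaps of order $p$, whereas passing
from $p$ to $p'$ changes the action only by $o(p)$. The difference lies in how
an orbit is extracted from these estimates. We discretize the action and let
the flow stand still between the times $p$ and $p'$. The two periods are then
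governed by two explicit, uniformly close functions on the same Euclidean
space. A non-degenerate critical point of the first function is the crossing
point of two disks. The gap lets us stretch these disks so far that the
gradient flow of the second function cannot pull them apart, so the second
function has a critical point. No homology theory, Floer or otherwise, is
used. Beyond calculus we need only the homotopy invariance of the Brouwer
degree and the fact that $p'/p\to1$.

The tools are classical. The discrete action is due to M.~Chaperon \cite{Ch},
and Lemmas \ref{lemma:gf} and \ref{lemma:action} adapt its standard properties
(see \cite[Section 2]{Ma}) to non-contractible orbits. It has replaced Floer
theory in related problems in the work of M.~Mazzucchelli \cite{Ma} and
S.~Allais \cite{Al}. Lemma \ref{lemma:stability} is a variant of the
perturbation theorem of A.~Marino and G.~Prodi \cite{MP}, which we prove by a
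linking argument in the spirit of \cite{BR}. All three lemmas are proved in
full below.

Theorem \ref{theorem:main} will be deduced from Theorem \ref{theorem:main2},
in which the periods need not be prime. Our method is specific to tori, and we
do not reprove the Floer-theoretic generalization \cite[Theorem 3.1]{Or1} to
other manifolds and to degenerate orbits.


\section{Preliminaries}

After fixing notation, we prove a stability lemma for critical points and
construct the functions to which it will be applied.

\subsection{Conventions and notation}

We write points of $\R^{2n}=\R^n\times\R^n$ as $z=(x,y)$ and lattice vectors
as $v=(v',v'')$. The symplectic form is $\omega=\sum dy_i\wedge dx_i$, and
Hamilton's equations are $\dot x=\partial_yH_t$, $\dot y=-\partial_xH_t$. Let
$\Phi^t$ be their flow on $\R^{2n}$ starting at time $0$, and put
$\Phi=\Phi^1$. The maps $\Phi^t$ commute with translations by $\Z^{2n}$, and
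$\Phi^k$ is the $k$th power of $\Phi$.

Taking initial points identifies $\cP_k(H;v)$ with $P_k(v)/\Z^{2n}$, where
\[
	P_k(v)=\{\,z\in\R^{2n}\mid\Phi^k(z)=z+v\,\}.
\]
The orbit of $z\in P_k(v)$ is \textit{non-degenerate} if $1$ is not an
eigenvalue of $D\Phi^k(z)$. It is \textit{simple} if it is not an iterate of
an orbit of smaller integer period. If $\gamma$ is the one-periodic orbit of
$z\in P_1(\alpha)$, then its $k$th iterate $\gamma^k$ lies in the class
$k\alpha$, and $D\Phi^k(z)=(D\Phi(z))^k$.

We shall use one fact from degree theory \cite[Chapter 1]{De}. Let $B$ be a
compact convex neighborhood of $0$ in a $d$-dimensional vector space, and let
$h_t\colon B\to\R^d$, $t\geq0$, be a homotopy without zeros on $\partial B$.
If $h_0$ is the restriction of a linear isomorphism, then every $h_t$ has a
zero.

\subsection{Stability of critical points}

\begin{definition}
A smooth function $F\colon\R^d\to\R$ is \textit{tame} if $\nabla F$ is
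globally Lipschitz and a real number $c$ is a critical value whenever there is
a sequence $\xi^\nu$ with $F(\xi^\nu)\to c$ and $\nabla F(\xi^\nu)\to0$.
\end{definition}

For tame $F$, the flow $\eta_F^t$ of $-\nabla F$ exists for all $t\in\R$. If
$[c_1,c_2]$ contains no critical value, then $|\nabla F|$ has a positive lower
bound on $F^{-1}([c_1,c_2])$. Since $F$ decreases along the flow at the rate
$|\nabla F|^2$, for all large $t$ we then have
\begin{equation}\label{eq:deformation}
	\eta_F^t(\{F\leq c_2\})\subset\{F<c_1\},\qquad
	\eta_F^{-t}(\{F\geq c_1\})\subset\{F>c_2\}.
\end{equation}

\begin{lemma}\label{lemma:stability}
Let $F,G\colon\R^d\to\R$ be tame functions with $|F-G|\leq\delta$, where
$\delta>0$. Suppose that $F$ has a non-degenerate critical point with value
$c$, and that $c$ is the only critical value of $F$ in
$[c-2\delta,c+2\delta]$. Then $G$ has a critical point.
\end{lemma}

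\begin{proof}
We may assume that the critical point is the origin and that $c=0$. Let $V_-$
and $V_+$ be the negative and positive spectral subspaces of the Hessian, so
that $\R^d=V_-\oplus V_+$. By Taylor's formula, there are closed balls
$B_\pm\subset V_\pm$ centered at $0$ with $F<0$ on $B_-\setminus\{0\}$ and
$F>0$ on $B_+\setminus\{0\}$. (If $V_\pm=0$, then $B_\pm$ is a point and has
empty boundary.) Put $B=B_-\times B_+$. For $(\xi_-,\xi_+)\in B$ and $t\geq0$,
\begin{equation}\label{eq:chain}
	F(\eta_F^t(\xi_-))\leq F(\xi_-)\leq0\leq F(\xi_+)\leq F(\eta_F^{-t}(\xi_+)).
\end{equation}

Choose $\rho\in(0,2\delta)$ with $|F|\geq\rho$ on $\partial B_-$ and on
$\partial B_+$. Applying \eqref{eq:deformation} to $[-2\delta,-\rho]$ and
$[\rho,2\delta]$, we find $T>0$ such that the disks
$\sigma_-=\eta_F^T|_{B_-}$ and $\sigma_+=\eta_F^{-T}|_{B_+}$ satisfy
\[
	F\circ\sigma_-<-2\delta\ \text{ on }\partial B_-,\qquad
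	F\circ\sigma_+>2\delta\ \text{ on }\partial B_+.
\]
Together with \eqref{eq:chain}, this gives
$F(\sigma_+(\xi_+))-F(\sigma_-(\xi_-))>2\delta$ on $\partial B$. Since
$|F-G|\leq\delta$, it follows that
\begin{equation}\label{eq:separation}
	G(\sigma_+(\xi_+))>G(\sigma_-(\xi_-))\quad
	\text{for all }(\xi_-,\xi_+)\in\partial B.
\end{equation}

Now consider the homotopy $h_t\colon B\to\R^d$ given by
\[
	h_t(\xi_-,\xi_+)=
	\begin{cases}
		\eta_F^{-t}(\xi_+)-\eta_F^t(\xi_-) & \text{if }0\leq t\leq T,\\
		\sigma_+(\xi_+)-\eta_G^{t-T}(\sigma_-(\xi_-)) & \text{if }t\geq T.
	\end{cases}
\]
At a zero of $h_t$ with $t\leq T$, all terms of \eqref{eq:chain} are equal, so
$\xi_-=\xi_+=0$. For $t\geq T$ there is no zero on $\partial B$, by
\eqref{eq:separation} and because $G$ does not increase along $\eta_G$. As
$h_0(\xi_-,\xi_+)=\xi_+-\xi_-$ is a linear isomorphism, every $h_t$ has a
zero. In other words, $\eta_G^s(\sigma_-(B_-))$ meets $\sigma_+(B_+)$ for all
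$s\geq0$.

If $G$ had no critical point, we could apply \eqref{eq:deformation} to $G$ and
an interval containing its values on the compact set
$\sigma_-(B_-)\cup\sigma_+(B_+)$. Then $\eta_G^s(\sigma_-(B_-))$ would miss
$\sigma_+(B_+)$ for large $s$, a contradiction.
\end{proof}

\subsection{The discrete action}

\subsubsection{Generating functions}

Fix $m\in\mathbb{N}$ so large that the maps
\[
	\psi_j=\Phi^{(j+1)/m}\circ(\Phi^{j/m})^{-1},\qquad j\geq0,
\]
satisfy $\|D\psi_j-I\|\leq1/2$ everywhere. We have $\psi_{j+m}=\psi_j$ and
$\Phi^k=\psi_{km-1}\circ\dots\circ\psi_0$. Below, $\partial_1$ and
$\partial_2$ are the gradients in the two factors of $\R^n\times\R^n$.

\begin{lemma}\label{lemma:gf}
There are smooth $\Z^{2n}$-periodic functions $f_j=f_{j+m}$ on $\R^{2n}$ such
that $(X,Y)=\psi_j(x,y)$ if and only if
\begin{equation}\label{eq:gf}
	X-x=\partial_2f_j(X,y),\qquad y-Y=\partial_1f_j(X,y).
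\end{equation}
\end{lemma}

\begin{proof}
Write $(X,Y)=\psi_j(x,y)$. The map $\chi(x,y)=(X,y)$ commutes with integer
translations and satisfies $\|D\chi-I\|\leq1/2$, so it is a diffeomorphism of
$\R^{2n}$. For $t\in J=[j/m,(j+1)/m]$, let $(x_t,y_t)$ be the solution of
Hamilton's equations from $(x,y)$ to $(X,Y)$. The function
\[
	S(x,y)=\int_J\bigl(H_t(x_t,y_t)-(y_t-y)\cdot\dot x_t\bigr)\,dt
\]
is $\Z^{2n}$-periodic. Differentiating in $(x,y)$ and using Hamilton's
equations, we get
\[
	dS=\int_J\Bigl(\dot x_t\cdot dy-\frac{\partial}{\partial t}
	\bigl((y_t-y)\cdot dx_t\bigr)\Bigr)\,dt
	=(X-x)\cdot dy+(y-Y)\cdot dX.
\]
Hence $f_j=S\circ\chi^{-1}$ satisfies \eqref{eq:gf} on the graph of $\psi_j$.
The converse follows because each value of $(X,y)$ belongs to exactly one
point of the graph and to exactly one solution of \eqref{eq:gf}.
\end{proof}

\subsubsection{The action functional}

Let $1\leq k\leq\ell$ be integers, $N=\ell m$ and $v\in\Z^{2n}$. For
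$\bz=(z_0,\dots,z_{N-1})\in(\R^{2n})^N$, we set $z_N=z_0+v$, write
$z_j=(x_j,y_j)$ and define
\begin{equation}\label{eq:action}
	\cA^v_{k,\ell}(\bz)=\sum_{j=0}^{N-1}y_j\cdot(x_{j+1}-x_j)-v''\cdot x_0
	-\sum_{j=0}^{km-1}f_j(x_{j+1},y_j).
\end{equation}
The domain of this function does not depend on $k$. If $\bz+w$ denotes the
result of adding $w\in\Z^{2n}$ to every $z_j$, then
\begin{equation}\label{eq:translation}
	\cA^v_{k,\ell}(\bz+w)-\cA^v_{k,\ell}(\bz)=v'\cdot w''-v''\cdot w'\in\Z.
\end{equation}

\begin{lemma}\label{lemma:action}
The function $\cA=\cA^v_{k,\ell}$ has the following properties.
\begin{enumerate}
	\item[(i)] A point $\bz$ is critical if and only if $z_{j+1}=\psi_j(z_j)$
	for $0\leq j<km$ and $z_{j+1}=z_j$ for $km\leq j<N$. Thus $\bz\mapsto z_0$
	is a bijection from the critical set onto $P_k(v)$.
	\item[(ii)] A critical point is non-degenerate if and only if the
	corresponding $k$-periodic orbit is.
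	\item[(iii)] $\cA$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we replace $(\psi_j,f_j)$ by $(\mathrm{id},0)$ for
$km\leq j<N$; this preserves the equivalence in Lemma \ref{lemma:gf}. For
$0\leq j<N$ we have
\begin{equation}\label{eq:gradient}
\begin{aligned}
	\partial\cA/\partial y_j&=x_{j+1}-x_j-\partial_2f_j(x_{j+1},y_j),\\
	\partial\cA/\partial x_{j+1}&=y_j-y_{j+1}-\partial_1f_j(x_{j+1},y_j).
\end{aligned}
\end{equation}
Here $\partial/\partial x_N$ means $\partial/\partial x_0$, and in that
derivative the term $-v''\cdot x_0$ turns $y_0$ into $y_N$. Comparison with
\eqref{eq:gf} proves (i).

The right-hand sides of \eqref{eq:gradient} define a map of $(z_j,z_{j+1})$
whose zero set is the graph of $\psi_j$. It is a submersion, since its
derivative in $(x_j,y_{j+1})$ is $-I$. Along the graph, the kernel of its
derivative is therefore the graph of $D\psi_j$. So the kernel of the Hessian
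at a critical point consists of the sequences with
$\zeta_{j+1}=D\psi_j(z_j)\zeta_j$ and $\zeta_N=\zeta_0$. This space is
isomorphic to $\ker(D\Phi^k(z_0)-I)$, which proves (ii).

The $f_j$ are periodic, so the second derivatives of $\cA$ are bounded and
$\nabla\cA$ is Lipschitz. Suppose that $\cA(\bz^\nu)\to c$ and
$\nabla\cA(\bz^\nu)\to0$. By \eqref{eq:gradient}, the differences
$z^\nu_{j+1}-z^\nu_j$ are bounded. Hence, along a subsequence and for suitable
$w^\nu\in\Z^{2n}$, the points $\bz^\nu-w^\nu$ converge to some $\bz$. By
\eqref{eq:translation}, $\nabla\cA$ is invariant under integer translations,
so $\bz$ and all $\bz+w^\nu$ are critical. Also by \eqref{eq:translation},
\[
	\cA(\bz+w^\nu)-\cA(\bz)=\cA(\bz^\nu)-\cA(\bz^\nu-w^\nu)
\]
is a sequence of integers converging to $c-\cA(\bz)$. Thus $c=\cA(\bz+w^\nu)$
for large $\nu$, which proves (iii).
\end{proof}


\section{Main result}

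We now formulate a version of Theorem \ref{theorem:main} for arbitrary
periods, deduce Theorem \ref{theorem:main} from it, and then prove it.

\subsection{Main theorem}

\begin{theorem}\label{theorem:main2}
Suppose that $\cP_1(H;\alpha)$ is finite, and let $\gamma\in\cP_1(H;\alpha)$.
There is $\theta>0$ with the following property. If $k$ is a positive integer
such that $\gamma^k$ is non-degenerate and $P_k(k\alpha)=P_1(\alpha)$, then
$\cP_\ell(H;k\alpha)\neq\emptyset$ for every integer $\ell$ with
$k<\ell<(1+\theta)k$.
\end{theorem}

\subsection{Proof of Theorem \ref{theorem:main}}

\begin{proof}
Let $\gamma\in\cP_1(H;\alpha)$ be non-degenerate, with initial point
$z\in P_1(\alpha)$, and take $\theta$ from Theorem \ref{theorem:main2}. All
but finitely many primes $p$ satisfy the following conditions:
\begin{enumerate}
	\item[(a)] $p'<(1+\theta)p$;
	\item[(b)] no eigenvalue of $D\Phi(z)$ is a root of unity of order $p$;
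	\item[(c)] $\alpha\notin p'\Z^{2n}$.
\end{enumerate}
Indeed, (a) follows from the prime number theorem, by which the $i$th prime is
asymptotic to $i\log i$ \cite[Theorem 8]{HW}. Condition (b) excludes at most
$2n$ primes, and (c) excludes finitely many because $\alpha\neq0$.

Fix such a $p$. Since $\gamma$ is non-degenerate, so is $\gamma^p$, by (b).
Assume that $\cP_p(H;p\alpha)$ contains no simple orbit. As $p$ is prime, each
of its elements is the $p$th iterate of a one-periodic orbit, whose class
$\beta$ satisfies $p\beta=p\alpha$. Hence $P_p(p\alpha)=P_1(\alpha)$, and by
(a) Theorem \ref{theorem:main2} provides an orbit in $\cP_{p'}(H;p\alpha)$. If
this orbit were not simple, it would be the $p'$th iterate of a one-periodic
orbit. Then $p\alpha\in p'\Z^{2n}$, and so $\alpha\in p'\Z^{2n}$, contrary
to (c).
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main2}}

\begin{proof}
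For $z\in P_1(\alpha)$, let $a(z)$ be the value of $\cA^\alpha_{1,1}$ at the
critical point with $z_0=z$. By \eqref{eq:translation} and the finiteness of
$\cP_1(H;\alpha)$, the values $a(z)$ lie in finitely many cosets of $\Z$ in
$\R$. So there is $\varepsilon>0$ such that any two distinct values differ by
at least $\varepsilon$. Put
\[
	C=1+\sum_{j=0}^{m-1}\max|f_j|,\qquad\theta=\frac{\varepsilon}{2C}.
\]
Given $k$ and $\ell$ as in the statement, consider the tame functions
\[
	F=\cA^{k\alpha}_{k,\ell}\quad\text{and}\quad G=\cA^{k\alpha}_{\ell,\ell}
\]
on $(\R^{2n})^{\ell m}$. They differ only by the terms $f_j$ with
$km\leq j<\ell m$. Therefore
\[
	|F-G|\leq\delta,\qquad\text{where }\delta=C(\ell-k)<k\varepsilon/2.
\]

Let $\bz$ be a critical point of $F$. By Lemma \ref{lemma:action}(i) and the
hypothesis, $z_0\in P_1(\alpha)$. Thus $z_{im+j}=z_j+i\alpha$ for $0\leq i<k$
and $0\leq j\leq m$, and the terms of \eqref{eq:action} with index at least
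$km$ vanish. The terms with indices $im,\dots,im+m-1$ add up to
\[
	\sum_{j=0}^{m-1}\bigl((y_j+i\alpha'')\cdot(x_{j+1}-x_j)-f_j(x_{j+1},y_j)\bigr)
	=a(z_0)+\alpha''\cdot x_0+i\,\alpha'\cdot\alpha''.
\]
Summing over $i$ and subtracting $k\alpha''\cdot x_0$, we obtain
\[
	F(\bz)=k\,a(z_0)+\binom{k}{2}\alpha'\cdot\alpha''.
\]
Distinct critical values of $F$ therefore differ by at least
$k\varepsilon>2\delta$.

By Lemma \ref{lemma:action}(ii), the orbit $\gamma^k$ gives a non-degenerate
critical point of $F$. Lemma \ref{lemma:stability} now shows that $G$ has a
critical point, and by Lemma \ref{lemma:action}(i) this point corresponds to
an orbit in $\cP_\ell(H;k\alpha)$.
\end{proof}

\begin{remark}
The increment in \eqref{eq:translation} equals $\omega(w,v)$, and we used only
that it lies in a fixed discrete subgroup of $\R$. Both theorems therefore
hold, with the same proofs, on every torus $\R^{2n}/\Lambda$ with
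$\omega(\Lambda,\Lambda)\subset h\Z$ for some $h>0$. This includes the product
tori of \cite[Remark 3.4(ii)]{Or1}.
\end{remark}


\end{document}
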